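\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Fourier Frames from Row Co-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christoffersen, Dutkay, Picioroaga and Weber constructed Parseval frames by iterating a row co-isometry that acts as a random walk. They assumed that the walk is one-to-one and reversing, with finite minimal invariant sets. We drop these three hypotheses and find a necessary and sufficient condition for the weighted iterates to contain a frame, together with a sufficient condition for a Parseval frame.

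As an application we characterize, in every dimension, the equal-weight self-affine measures with incongruent integer digits that have a Fourier frame. On the line the criterion is one finite matrix inequality. We also extend the known weighted Parseval Fourier frames from the line to $\R^d$, and exhibit a singular self-similar measure that has a Fourier frame but no tight one.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many expansions in harmonic analysis are generated from a few vectors by a few operators. For wavelets, Walsh functions and Fourier bases on Cantor sets, these operators are isometries satisfying the Cuntz relations \cite{Cun77,DPS14}. If we keep only the relation
$$\sum_l V_lV_l^*=I,$$
we have a \emph{row co-isometry}, and the natural output is a frame rather than a basis.

Christoffersen, Dutkay, Picioroaga and Weber \cite{CDPW} developed this idea for co-isometries whose adjoints move a total family of unit vectors $e_t$ along a random walk generated by contractions. Their Theorem 3.6 gives a Parseval frame of iterates under three further hypotheses: the contractions are one-to-one, the minimal compact invariant sets are finite, and the co-isometry is reversing on them. For self-affine measures they verify these hypotheses on the line. They also show that minimal sets in the plane can be infinite.

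The motivation comes from Fourier analysis on fractals, which began with the spectral Cantor measure of Jorgensen and Pedersen \cite{JP98}. Dutkay, Haussermann and Lai \cite{DHL19} proved that every Hadamard triple generates a spectral measure. Weighted Parseval frames were constructed in \cite{PW17,DR16}, and Dutkay and Ranasinghe \cite{DR18} obtained them on the line from a weighted version of the Hadamard condition. In the other direction, Strichartz's question \cite{Str00} about the middle-third Cantor measure was recently answered negatively by de Dios Pont, Liehr and Taylor \cite{DLT26} and by Fu, Song and Wang \cite{FSW26}. Fu and Wang \cite{FW26} extended the obstruction to consecutive digits, and further necessary conditions appear in \cite{Wan26,WT26}.

These results leave a gap between the constructions and the obstructions. Lai \cite{Lai11} asked for a classification of the singular measures with Fourier frames. Dutkay and Lai \cite[Question 2]{DL15} asked whether a non-spectral self-affine measure can have one. The non-spectral examples of Lai and Wang \cite{LW17} are of Moran type.

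In this paper we remove the three hypotheses of \cite[Theorem 3.6]{CDPW}, allowing weights on the frame vectors. Theorem \ref{thF} decides when the iterates carry a frame, and Theorem \ref{thP} produces Parseval frames. We then close the gap described above for integral self-affine measures with incongruent digits. Such a measure has a Fourier frame if and only if the zeros of its mask polynomials carry finite-dimensional frames with uniform bounds (Theorem \ref{thA}). On the line this is a finite test (Theorem \ref{thC}).

The construction uses the co-isometry built from \emph{all} residues modulo the dilation. It exists for every such measure, but in general it is not reversing and its minimal sets are infinite. Products of non-tight finite frames usually lose their bounds exponentially. We avoid this by following the tight random walk up to a stopping time and inserting the non-tight frame only once.

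Section 2 fixes the notation and Section 3 contains the statements. The proofs are in Section 4 and the examples in Section 5.

\section{Preliminaries and notations}

\begin{definition}
For a vector $v$ in a Hilbert space $K$ we write $[v]=\ip{\cdot}{v}v$. A set $\mathcal E\subset K$ \emph{carries a frame} with bounds $0<a\le A$ if there are countably many $v_j\in\mathcal E$ and weights $w_j\ge0$ such that
$$aI\le\sum_jw_j[v_j]\le AI.$$
The frame is \emph{Parseval} if $a=A=1$. Series of operators are understood to converge strongly.

Let $\mathcal C$ be the cone of finite sums $\sum w_j[v_j]$ with $v_j\in\mathcal E$ and $w_j\ge0$. Let $\mathcal C_A$ be the weak operator closure of $\{Y\in\mathcal C:Y\le AI\}$. By convexity it is also the strong closure.

For a self-adjoint $Z$ we write $Z\succeq a$ if $Z-aI$ becomes positive after adding a compact operator. This holds, for example, if $\ip{Zf}{f}\ge a\|f\|^2$ on a closed subspace of finite codimension.
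\end{definition}

\begin{definition}
A \emph{row co-isometry} on $K$ is a finite family $(V_l)_{l\in\mathcal L}$ with $\sum_lV_lV_l^*=I$. For a word $\omega=l_1\dots l_n$ put $|\omega|=n$ and $V_\omega=V_{l_1}\cdots V_{l_n}$. The empty word gives $I$.
\end{definition}

\begin{definition}\label{defmu}
Let $R$ be an expansive $d\times d$ integer matrix and $Q=R^\top$. Let $B\subset\Z^d$ consist of $N\ge2$ points that are \emph{pairwise incongruent modulo $R\Z^d$}. Put $\tau_b(x)=R^{-1}(x+b)$. By \cite{Hut81} there are a unique nonempty compact set $X=\bigcup_b\tau_bX$ and a unique probability measure $\mu=\frac1N\sum_b\mu\circ\tau_b^{-1}$ on $X$.

We write $e_t(x)=e^{2\pi it\cdot x}$, $\widehat f(t)=\ip{f}{e_t}_{L^2(\mu)}$ and $\widehat\mu=\widehat1$. A positive Borel measure $\nu$ is a \emph{frame measure} \cite{DHW14} with bounds $0<a\le A$ if
$$a\|f\|^2\le\int|\widehat f|^2\,d\nu\le A\|f\|^2,\qquad(f\in L^2(\mu)).$$
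It is \emph{tight} if $a=A$. If $\nu$ is the counting measure of a set $\Lambda$, then $\{e_\lambda\}_{\lambda\in\Lambda}$ is a \emph{Fourier frame}.
\end{definition}

\begin{definition}
The set $B_n=B+RB+\dots+R^{n-1}B$ has $N^n$ points. Let $\HH_n$ be $L^2$ of the uniform probability on $B_n$. Let $\one$ be its constant function and $\HH_n^0=\one^\perp$. For $\xi$ in $\R^d$ or $\T^d=\R^d/\Z^d$, define the unit vector $u_\xi=u_\xi^{(n)}\in\HH_n$ and the \emph{mask} $m_n$ by
$$u_\xi(b)=e^{2\pi ib\cdot\xi},\qquad m_n(\xi)=\ip{\one}{u_\xi}=\prod_{j=0}^{n-1}m_1(Q^j\xi).$$
The decomposition $B_{k+n}=R^nB_k+B_n$ identifies $\HH_{k+n}$ with $\HH_k\otimes\HH_n$. Under this identification $u^{(k+n)}_\xi=u^{(k)}_{Q^n\xi}\otimes u^{(n)}_\xi$.
\end{definition}

To remove weights we use the following case of the theorem of Freeman and Speegle.

\begin{theorem}[\cite{FS19}]\label{thFS}
If a countable set of unit vectors carries a frame, then some sequence of its elements is a frame with all weights equal to $1$.
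\end{theorem}

The upper frame bound limits the number of repetitions in this sequence, so the repetitions can be deleted.

\section{Main Results}

\begin{assumptions}\label{as}
Let $(V_l)_{l\in\mathcal L}$ be a row co-isometry on a separable Hilbert space $K$. Let $\mathcal T$ be a closed subset of a complete metric space $\mathcal X$, and let $g_l$, $l\in\mathcal L$, be contractions of $\mathcal X$. We assume:
\begin{enumerate}
\item[(A1)] There is a continuous map $t\mapsto e_t$ from $\mathcal T$ to the unit sphere of $K$ whose range is total.
\item[(A2)] If $V_l^*e_t\ne0$, then $g_l(t)\in\mathcal T$ and $V_l^*e_t$ is a multiple of $e_{g_l(t)}$.
\end{enumerate}
For $\omega=l_1\dots l_n$ put $g_\omega=g_{l_n}\circ\dots\circ g_{l_1}$ and $p_\omega(t)=\|V_\omega^*e_t\|^2$. The orbit of $t$ is $\mathcal O(t)=\{g_\omega(t):p_\omega(t)>0\}$.
\begin{enumerate}
\item[(A3)] $C\subset\mathcal T$ is a finite set that meets the closure of every orbit.
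\end{enumerate}
\end{assumptions}

For $\mathcal T=\mathcal X$, conditions (A1) and (A2) are Assumptions 3.2 of \cite{CDPW}. In that case (A3) is no restriction. By \cite[Theorem 3.5]{CDPW} there are finitely many minimal compact invariant sets, and we may pick one point in each. The sets themselves may be infinite.

The first theorem says that a frame exists precisely when frame operators can be made to ignore the finitely many vectors $e_c$, while staying invertible modulo compact operators.

\begin{theorem}\label{thF}
Under Assumptions \ref{as}, let $\mathcal E\subset K$ contain $e_c$ for all $c\in C$ and satisfy $V_l\mathcal E\subset\C\mathcal E$ for all $l$. For instance, $\mathcal E$ may be the set of all iterates $V_\omega e_c$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal E$ carries a frame for $K$.
\item[(ii)] There are $a,A>0$ such that for every $\eps>0$ some $Z\in\mathcal C_A$ satisfies $Z\succeq a$ and $\ip{Ze_c}{e_c}<\eps$ for all $c\in C$.
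\item[(iii)] There are $a,A>0$ with the following property. For every $\eps>0$ there are $Z\in\mathcal C_A$ and a finite real linear combination $D$ of the operators $V_\omega V_\omega^*$ such that
$$\|D\|\le A,\qquad Z+D\succeq a,$$
$$\ip{Ze_c}{e_c}<\eps,\qquad\ip{De_c}{e_c}<\eps,\qquad(c\in C).$$
\end{enumerate}
\end{theorem}

The coefficients of $D$ may be negative and arbitrarily large. This freedom is what makes the Fourier criterion below possible.

\begin{theorem}\label{thP}
Under Assumptions \ref{as}, let $F\ge0$ satisfy $Fe_c\ne0$ for all $c\in C$, and suppose that
\begin{equation}\label{eqP}
I=F+\sum_\omega r_\omega V_\omega V_\omega^*\quad\text{for some }r_\omega\ge0.
\end{equation}
Then $I=\sum_\omega w_\omega V_\omega FV_\omega^*$ for some $w_\omega\ge0$. In particular, if $F=\sum_j[v_j]$, then the vectors $V_\omega v_j$ carry a Parseval frame.

Condition \eqref{eqP} holds with $F=|C|^{-1}\sum_c[e_c]$ if $(V_l)$ is reversing along the orbits of $C$. This means that $V_\omega^*e_c=ze_{g_\omega(c)}\neq0$ with $c\in C$ implies $V_\omega e_{g_\omega(c)}=\bar ze_c$.
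\end{theorem}

Thus the hypotheses of \cite[Theorem 3.6]{CDPW} imply those of Theorem \ref{thP}. Under those stronger hypotheses, \cite{CDPW} also shows that the weights can be taken to be $0$ or $1$, and identifies them.

For the remaining results, $\mu$ is the measure of Definition \ref{defmu}.

\begin{theorem}\label{thA}
The following are equivalent.
\begin{enumerate}
\item[(i)] $L^2(\mu)$ has a Fourier frame.
\item[(ii)] $\mu$ has a frame measure.
\item[(iii)] There are $0<a\le A$ and a compact set $\Sigma\subset\{\xi\in\R^d:\widehat\mu(\xi)\ne0\}$ such that, for every $n\ge1$, some finite positive measure $\rho_n$ on $\{\xi\in\Sigma:m_n(\xi)=0\}$ satisfies
\begin{equation}\label{eqN}
a\|\phi\|^2\le\int|\ip{\phi}{u_\xi}|^2\,d\rho_n(\xi)\le A\|\phi\|^2,\qquad(\phi\in\HH_n^0).
\end{equation}
\end{enumerate}
In this case the frequencies can be chosen in $\frac1m\Z^d$ for some integer $m\geq1$.
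\end{theorem}

The integrand in \eqref{eqN} is periodic. So $\Sigma$ only serves to keep $\rho_n$ away from the periodic zero set of \cite{DHL19},
$$\mathcal Z=\{\xi:\widehat\mu(\xi+j)=0\text{ for all }j\in\Z^d\}.$$
If $\mathcal Z$ is empty, $\Sigma$ can be ignored.

\begin{theorem}\label{thB}
Let $\mathcal F_1=\{\xi\in Q^{-1}\Z^d/\Z^d:m_1(\xi)=0\}$.
\begin{enumerate}
\item[(a)] If $\{u_\xi:\xi\in\mathcal F_1\}$ spans $\HH_1^0$, then $L^2(\mu)$ has a Fourier frame.
\item[(b)] If $\{u_\xi:\xi\in\mathcal F_1\}$ carries a Parseval frame for $\HH_1^0$, then the exponentials carry a Parseval frame for $L^2(\mu)$.
\end{enumerate}
\end{theorem}

The hypothesis in (b) says that $\sum_i|\alpha_i|^2[u_{Q^{-1}l_i}]=I$ on $\HH_1$ for some $l_i\in\Z^d$ and $\alpha_i\in\C$, with $l_0=0$ and $\alpha_0=1$. This is the isometry condition of \cite{DR18} and \cite[Section 5]{CDPW}, where the conclusion is obtained for $d=1$.

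On the line, translation and scaling reduce us to the case $0\in B$, $\gcd B=1$.

\begin{theorem}\label{thC}
Let $d=1$, $0\in B$ and $\gcd B=1$. Let $\mathcal F$ be the finite set of zeros of $m_1$ in $\T$ that are annihilated by a power of $R$. Fix $s\ge1$ with $R^s\zeta=0$ for all $\zeta\in\mathcal F$, and put $\Gamma=\sum_{\zeta\in\mathcal F}[u_\zeta^{(s)}]$.
\begin{enumerate}
\item[(a)] $L^2(\mu)$ has a Fourier frame if and only if there is a Hermitian matrix $H$ on $\HH_s$ with $\ip{H\one}{\one}<0$ and
\begin{equation}\label{eqLMI}
[\one]\otimes H\le(H+\Gamma)\otimes I\quad\text{on }\HH_{s+1}=\HH_1\otimes\HH_s=\HH_s\otimes\HH_1.
\end{equation}
\item[(b)] If $\mu$ has a frame measure with bounds $a,A$, then $\{u_\zeta^{(1)}:\zeta\in\mathcal F\}$ carries a frame for $\HH_1^0$ with the same bounds. Its weights satisfy $w_\zeta\le A$, and $w_\zeta=0$ whenever $m_1(R\zeta)=0$.
\end{enumerate}
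In particular, if we can take $s=1$, then both conditions in Theorem \ref{thB} are also necessary.
\end{theorem}

\begin{remark}
We do not treat congruent digits, for which the operators used below do not form a row co-isometry. We also characterize the existence of \emph{tight} frame measures only in the case $d=s=1$.
\end{remark}

\section{Proofs}

We begin under Assumptions \ref{as}. The points $g_\omega(t)$ approach the compact attractor of $(g_l)$ uniformly as $|\omega|\to\infty$. Hence $\overline{\mathcal O(t)}$ is compact. It is also invariant: if it contains $x$ and $p_l(x)>0$, then it contains $g_l(x)$, by the continuity of $p_l$.

For a unit vector $f$, let $\mathbb P_f$ be the probability on $\mathcal L^{\mathbb N}$ that gives mass $\|V_\omega^*f\|^2$ to the cylinder of $\omega$. We write $\omega|n$ for the first $n$ letters of an infinite word. Under $\mathbb P_{e_t}$, the sequence $g_{\omega|n}(t)$ is a Markov chain with transition probabilities $p_l$. For a bounded stopping time $\tau$, let $\Omega(\tau)$ be the finite set of words $\omega|\tau$. The co-isometry relation gives
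$$\sum_{\omega\in\Omega(\tau)}V_\omega V_\omega^*=I.$$

\begin{lemma}\label{lemstop}
Let $S\subset\mathcal T$ be finite, $\delta,\eps>0$ and $k,L\ge1$. There are bounded stopping times $\tau_1,\dots,\tau_k$ with $\tau_{i+1}\ge\tau_i+L$, and a map $c(\cdot)$ from finite words to $C$, such that
$$\mathbb P_{e_t}\Big(\dist\big(g_{\omega|\tau_i}(t),c(\omega|\tau_i)\big)<\delta\text{ for all }i\Big)>1-\eps,\qquad(t\in S).$$
\end{lemma}

\begin{proof}
Let $W$ be the open $\delta/3$-neighborhood of $C$. By (A3), for each $x\in\overline{\mathcal O(t)}$ there is $\omega$ with $p_\omega(x)>0$ and $g_\omega(x)\in W$. These conditions are open in $x$. By compactness, the chain visits $W$ within a bounded number of steps with probability bounded below, uniformly over starting points in $\overline{\mathcal O(t)}$. So it almost surely visits $W$ infinitely often.

Fix $t_0\in S$, and choose $n_0$ such that $\dist(g_\omega(t),g_\omega(t_0))<\delta/3$ for $t\in S$ and $|\omega|\ge n_0$. Let $c(\omega)$ be a point of $C$ nearest to $g_\omega(t_0)$. Put $\tau_0'=n_0$, and let $\tau_i'$ be the first $n\ge\tau_{i-1}'+L$ with $\dist(g_{\omega|n}(t_0),C)<2\delta/3$. These times are $\mathbb P_{e_t}$-almost surely finite for each $t\in S$. Take $\tau_i=\min(\tau_i',n_1+iL)$ with $n_1$ large.
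\end{proof}

We will use the following fact repeatedly. If $Y_n\ge0$ are uniformly bounded and $\ip{Y_ne_t}{e_t}\to0$ for a total family of vectors $e_t$, then $Y_n\to0$ strongly. Since $K$ is separable, there is a countable total family of this form.

\begin{lemma}\label{lemcone}
Let $\mathcal E$ be as in Theorem \ref{thF}. Suppose that $r_\omega\ge0$ and $\sum r_\omega V_\omega V_\omega^*\le A'I$. Then
$$\sum r_\omega V_\omega ZV_\omega^*\in\mathcal C_{AA'}\quad\text{for all }Z\in\mathcal C_A,\qquad\text{and}\qquad\sum r_\omega V_\omega V_\omega^*\in\mathcal C_{A'}.$$
\end{lemma}

\begin{proof}
The first claim follows by approximation, because $V_\omega\mathcal CV_\omega^*\subset\mathcal C$. For the second it is then enough to show that $I\in\mathcal C_1$.

Apply Lemma \ref{lemstop} with $k=1$ and put $Y=\sum_{\omega\in\Omega(\tau_1)}[V_\omega e_{c(\omega)}]$. Then $Y\in\mathcal C$, $Y\le I$, and
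$$\ip{Ye_t}{e_t}=\sum_{\omega\in\Omega(\tau_1)}p_\omega(t)\,|\langle e_{g_\omega(t)},e_{c(\omega)}\rangle|^2.$$
For small $\delta$ and $\eps$ this is as close to $1$ as we like on $S$. So $I-Y\to0$ strongly along a sequence of such choices.
\end{proof}

\begin{lemma}\label{lemlsc}
Let $Y_n\ge0$ converge strongly to $Z$, and let $T\le Z$ be compact and self-adjoint. For every $\eps>0$ we have $Y_n\ge T-\eps I$ for all large $n$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are unit vectors $f_n$ converging weakly to some $f$, with $\ip{Y_nf_n}{f_n}<\ip{Tf_n}{f_n}-\eps$. The right side tends to $\ip{Tf}{f}-\eps$. But
$$\ip{Y_nf_n}{f_n}\ge2\operatorname{Re}\ip{f_n}{Y_nf}-\ip{Y_nf}{f}\longrightarrow\ip{Zf}{f},$$
which contradicts $T\le Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thF}]
For (i)$\Rightarrow$(ii), take for $Z$ a tail of the series $\sum w_j[v_j]$. For (ii)$\Rightarrow$(iii), take $D=0$. Assume (iii).

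\smallskip
\emph{Step 1. There are $Z_n\in\mathcal C_{2A}$ with $Z_n\succeq a/2$ and $Z_n\to0$ strongly.}

Fix a finite set $S\subset\mathcal T$ and $0<\eps<a/2$, and take $Z$ and $D$ from (iii). By the co-isometry relation we can write $D=\sum_{|\beta|=L}d_\beta V_\beta V_\beta^*$ for some $L\geq1$. Choose $k$ with $\max|d_\beta|<\eps\sqrt k$. Choose $\delta$ so that $\ip{Ze_t}{e_t}<\eps$ and $\ip{De_t}{e_t}<\eps$ whenever $\dist(t,C)<\delta$. With the stopping times of Lemma \ref{lemstop}, define
$$\Psi(Y)=\frac1k\sum_{i=1}^k\sum_{\omega\in\Omega(\tau_i)}V_\omega YV_\omega^*.$$
This map is positive and unital, and it preserves compact operators. Hence $\Psi(Z)+\Psi(D)\succeq a$. Also $\Psi(Z)\in\mathcal C_A$ by Lemma \ref{lemcone}. We will replace $\Psi(D)$ by an element of $\mathcal C_A$.

Let $x_i=d_\beta$, where $\beta$ consists of the $L$ letters that follow time $\tau_i$. Fix a unit vector $f$. Under $\mathbb P_f$, the conditional expectation of $x_i$ given $\omega|\tau_i$ is
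$$y_i=\ip{Df_i}{f_i},\qquad f_i=V_{\omega|\tau_i}^*f\big/\|V_{\omega|\tau_i}^*f\|.$$
Thus $|y_i|\le A$. Since $\tau_{i+1}\ge\tau_i+L$, the variables $x_i-y_i$ are orthogonal martingale differences. The averages $\bar x,\bar y$ over $i$ therefore satisfy
$$\mathbb E_f|\bar x-\bar y|\le k^{-1/2}\max|d_\beta|<\eps,\qquad\mathbb E_f\,\bar y=\ip{\Psi(D)f}{f}.$$

Let $\varphi(x)=\min(\max(x,0),A)$. Choose $n$ so large that $\bar x$ depends only on the first $n$ letters, and put
$$Y=\sum_{|\omega|=n}\varphi(\bar x(\omega))V_\omega V_\omega^*.$$
Then $Y\in\mathcal C_A$ by Lemma \ref{lemcone}, and $\ip{Yf}{f}=\mathbb E_f\varphi(\bar x)$. Since $\varphi$ is $1$-Lipschitz and $\bar y\le A$,
$$\big|\ip{Yf}{f}-\mathbb E_f\max(\bar y,0)\big|<\eps.$$
As $f$ is arbitrary, $Y\ge\Psi(D)-\eps I$. So $Z'=\Psi(Z)+Y$ lies in $\mathcal C_{2A}$, and $Z'\succeq a/2$.

Now let $f=e_t$ with $t\in S$. With probability greater than $1-\eps$, every $f_i$ is a unimodular multiple of some $e_{t'}$ with $\dist(t',C)<\delta$. Hence $\ip{\Psi(Z)e_t}{e_t}$ and $\mathbb E_f\max(\bar y,0)$ are both at most $(1+A)\eps$. Therefore $\ip{Z'e_t}{e_t}\le(3+2A)\eps$. Let $\eps\to0$ and let $S$ exhaust a countable set indexing a total family. This proves Step 1.

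\smallskip
\emph{Step 2. Construction of the frame.}

Put $a'=\min(a/4,1)$ and $A'=\max(2A,1)$. The spectral projection of each $Z_n$ for $[0,a')$ has finite rank. So $Z_n\ge a'(I-P)$ for every projection $P$ that dominates it. Choose $\eps_k>0$ with $\sum\eps_k\le a'/2$.

We construct $T_k\in\mathcal C_{A'}$, finite rank projections $P_k\uparrow I$, and $Y_k\in\mathcal C$. Let $G_k$ denote the projection onto the sum of the ranges of $Y_1,\dots,Y_{k-2}$, with $G_1=G_2=0$. We require
\begin{equation}\label{eqind}
T_k\ge a'(I-P_k),\qquad\|T_kG_k\|<\eps_k.
\end{equation}
Start with $T_1=I$ and $P_1=0$.

Suppose that $T_k$, $P_k$ and $Y_1,\dots,Y_{k-1}$ are known. Then $G_{k+1}$ is known and has finite rank. By Step 1 we can choose $T_{k+1}$ among the $Z_n$, and then $P_{k+1}\ge P_k$, so that \eqref{eqind} holds for $k+1$. We include in the range of $P_{k+1}$ the first $k$ vectors of a fixed total sequence. Next approximate $T_k$ strongly. By Lemma \ref{lemlsc} we find $Y_k\in\mathcal C$ with
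$$Y_k\le A'I,\qquad\|Y_kG_k\|<\eps_k,\qquad Y_k\ge a'(P_{k+1}-P_k)-\eps_kI.$$
This completes the induction.

The range of $Y_k$ lies in that of $G_{k+2}$, and $Y_k$ differs from $(I-G_k)Y_k(I-G_k)$ by at most $2\eps_k$ in norm. Hence $Y_k\le A'(G_{k+2}-G_k)+2\eps_kI$. Both estimates for $Y_k$ telescope, and we obtain
$$\frac{a'}2I\le\sum_kY_k\le(2A'+a')I.$$
This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thP}]
Define the normal positive map
$$\Theta(Y)=\frac12\sum_lV_lYV_l^*+\frac12\sum_\omega r_\omega V_\omega YV_\omega^*=:\sum_\omega\theta_\omega V_\omega YV_\omega^*.$$
Then $\Theta(I)=I-F/2$, so $\sum_{n<k}\Theta^n(F/2)=I-\Theta^k(I)$. It suffices to show that the decreasing limit $H$ of $\Theta^k(I)$ is zero, since we can then collect the terms of $\sum_n\Theta^n(F/2)$ by words.

We use a maximum principle, as in the proof of \cite[Theorem 3.5]{CDPW}. Since $\Theta(H)=H$, the continuous function $h(x)=\ip{He_x}{e_x}$ satisfies
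$$h(x)=\sum_\omega\theta_\omega p_\omega(x)h(g_\omega(x)),\qquad\sum_\omega\theta_\omega p_\omega(x)=1-\tfrac12\ip{Fe_x}{e_x}.$$
Suppose that the maximum of $h$ on some $\overline{\mathcal O(t)}$ is positive. At a point $x$ where it is attained we must have $Fe_x=0$. Since $\theta_l\ge\frac12$ for each letter $l$, it is also attained at $g_l(x)$ whenever $p_l(x)>0$. Thus the set of maximum points contains $\overline{\mathcal O(x)}$, and hence a point of $C$. This contradicts $Fe_c\ne0$. So $h=0$ and $H=0$.

For the last assertion, fix $c\in C$ and let $G_n$ be the sum of $V_\omega V_\omega^*$ over the words of length $n$ with $p_\omega(c)>0$. Let $\Omega_c$ be the set of words with $p_\omega(c)=0$ that have no proper prefix with this property. Then
$$I-G_n=\sum_{\omega\in\Omega_c,\ |\omega|\le n}V_\omega V_\omega^*.$$
By the reversing property, the sum of $[V_\omega e_{g_\omega(c)}]$ over the words occurring in $G_n$ is $[e_c]$. Hence $G_n\ge[e_c]$, and
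$$\ip{(G_n-[e_c])e_t}{e_t}=\sum_{|\omega|=n,\ p_\omega(c)>0}p_\omega(t)\big(1-|\langle e_{g_\omega(t)},e_{g_\omega(c)}\rangle|^2\big).$$
This tends to $0$, by contractivity and the uniform continuity of $e$ on $\overline{\mathcal O(t)}\cup\overline{\mathcal O(c)}$. Therefore $I=[e_c]+\sum_{\omega\in\Omega_c}V_\omega V_\omega^*$. Averaging over $c$ gives \eqref{eqP}.
\end{proof}

We turn to self-affine measures. Let $K\subset L^2(\mu)$ be the closed span of $\{e_j:j\in\Z^d\}$, which is the space of $\Z^d$-periodic functions. Let $P$ be the projection onto $K$, and let $M_t$ be multiplication by $e_t$. The space $K$ can be proper, so we first show how to recover $L^2(\mu)$ from it. The no-overlap statement in the next lemma is known from \cite{DHL19}.

\begin{lemma}\label{lemper}
Let $\tilde\mu=\sum_{j\in\Z^d}\mu(\cdot+j)$ and $q=\tilde\mu(X)$. Extend functions on $X$ by zero.
\begin{enumerate}
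\item[(a)] $\tilde\mu|_X=q\mu$, and the sets $\tau_bX$ overlap only in null sets.
\item[(b)] For $\mu$-almost every $x$ we have $\sum_j1_X(x+j)=q$ and $Pf(x)=\frac1q\sum_jf(x+j)$.
\item[(c)] Let $\sigma(\tau_bx)=x$ and $Uf=f\circ\sigma$. Then $P$ commutes with the isometry $U$ and with $M_j$, $j\in\Z^d$.
\item[(d)] If $\{e_j:j\in\Z^d\}$ carries a frame for $K$, then for large $m$ the set $\{e_t:t\in\frac1m\Z^d\}$ carries a frame for $L^2(\mu)$ with the same bounds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The points $Rj-b'$, with $j\in\Z^d$ and $b'\in B$, are distinct. So for every Borel set $E$,
$$\tilde\mu(\tau_bE)=\frac1N\sum_{j,b'}\mu(E+b+Rj-b')\le\frac1N\tilde\mu(E).$$
The finite measure $\lambda=\tilde\mu|_X$ therefore satisfies
$$\lambda(E)\le\sum_b\tilde\mu(E\cap\tau_bX)\le\frac1N\sum_b\lambda(\tau_b^{-1}E).$$
The two ends have the same total mass, so equality holds throughout. Uniqueness of the invariant measure gives $\lambda=q\mu$. Equality for $E=X$ shows that the overlaps are null.

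(b) By (a), the integer translates of a $\mu$-null subset of $X$ are $\mu$-null. For bounded periodic $g$,
$$\int\sum_jf(x+j)\,\overline{g(x)}\,d\mu(x)=\int_Xf\bar g\,d\tilde\mu=q\int f\bar g\,d\mu.$$
This gives the formula for $P$. The case $f=1$ gives the count.

(c) The map $\sigma$ sends $(x+\Z^d)\cap X$ into $(\sigma x+\Z^d)\cap X$, and it does so injectively because the digits are incongruent. For almost every $x$ both sets have $q$ points, so the map is a bijection. By (b), $PU=UP$. The claim for $M_j$ is clear.

(d) Let $m>\operatorname{diam}X$ and $\Xi=\{0,\frac1m,\dots,\frac{m-1}m\}^d$. By (b),
$$\frac q{m^d}\sum_{y\in\Xi}M_yPM_y^*f(x)=\sum_{j\in m\Z^d}f(x+j)=f(x).$$
If $e_j$ has weight $w_j$, give $e_{j+y}$ the weight $qm^{-d}w_j$.
\end{proof}

By (a), the formula $(\phi\otimes g)(R^{-n}(x+b))=\phi(b)g(x)$, for $b\in B_n$ and $x\in X$, identifies $\HH_n\otimes L^2(\mu)$ unitarily with $L^2(\mu)$. The spaces $\HH_n\otimes1$ of step functions increase and have dense union. We have $U^ng=\one\otimes g$, and the projections $\Pi_n=U^nU^{*n}$ decrease to $[1]$. For $\xi=Q^{-n}t$,
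\begin{equation}\label{eqtensor}
e_t=u_\xi\otimes e_\xi,\qquad\widehat{\phi\otimes g}(t)=\ip{\phi}{u_\xi}\widehat g(\xi),\qquad M_t\Pi_nM_t^*=[u_\xi]\otimes I.
\end{equation}

Choose a finite set $\mathcal L\subset\Z^d$ that contains $0$ and a complete residue system modulo $Q\Z^d$, and such that every $j\in\Z^d$ has the form $l_1+Ql_2+\dots+Q^{n-1}l_n$ with $l_i\in\mathcal L$. Such a set exists. Indeed, repeatedly subtracting a residue and applying $Q^{-1}$ takes every $j$ into one fixed finite set, which we add to $\mathcal L$. Choose $\kappa_l>0$ so that the $\kappa_l^2$ sum to $N/|\det R|$ over each residue class. Put
$$V_l=\kappa_lM_lU,\qquad g_l(t)=Q^{-1}(t-l),\qquad(l\in\mathcal L).$$

\begin{lemma}\label{lemco}
The restrictions of the $V_l$ to $K$ satisfy Assumptions \ref{as}, with $\mathcal X=\R^d$, $\mathcal T=\{t:e_t\in K\}$ and $C=\{0\}$. The set $\mathcal E=\{e_j:j\in\Z^d\}$ satisfies $V_l\mathcal E\subset\C\mathcal E$. For $\xi\in Q^{-n}\Z^d$, the operator $[u_\xi^{(n)}]\otimes I$ is a positive multiple of some $V_\omega V_\omega^*$.
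\end{lemma}

\begin{proof}
The digits are incongruent, so orthogonality of characters gives
$$\sum_{l\bmod Q\Z^d}[u_{Q^{-1}l}]=\frac{|\det R|}NI\quad\text{on }\HH_1.$$
With \eqref{eqtensor} this yields $\sum V_lV_l^*=I$. By Lemma \ref{lemper}(c), $K$ reduces each $V_l$. By \eqref{eqtensor},
$$V_l^*e_t=\kappa_l\overline{m_1(g_l(t))}\,e_{g_l(t)}.$$
The maps $g_l$ are contractions for a suitable norm, so (A1) and (A2) hold.

Since $UM_j=M_{Qj}U$ for $j\in\Z^d$, the operator $V_{l_1\dots l_n}$ is a positive multiple of $M_jU^n$ with $j=l_1+\dots+Q^{n-1}l_n$. This gives the last two claims.

For (A3), let $t\in\mathcal T$. Then $\ip{e_t}{e_j}\ne0$ for some $j\in\Z^d$. There is a word $\omega$ such that $e_j$ is a multiple of $V_{\omega0^n}1$ for every $n$. Hence $p_{\omega0^n}(t)>0$, and $g_{\omega0^n}(t)=Q^{-n}g_\omega(t)\to0$.
\end{proof}

From now on, $\mathcal C_A$ refers to this set $\mathcal E$ in $K$.

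\begin{lemma}\label{lemcrit}
Suppose there are $a,A>0$ such that, for every $\eps>0$, there are $L\ge0$ and $Z\in\mathcal C_A$ with $\ip{Z1}{1}<\eps$ and
$$\ip{Zf}{f}\ge a\|f\|^2,\qquad(f\in U^L(K\ominus\C1)).$$
Then $L^2(\mu)$ has a Fourier frame with frequencies in some $\frac1m\Z^d$.
\end{lemma}

\begin{proof}
Let $D=(A+a)(I-\Pi_L)$. It is a real combination of $I$ and $V_{0^L}V_{0^L}^*$, and $D1=0$. For $f\in K\ominus\C1$ put $f_1=\Pi_Lf$ and $f_2=f-f_1$. Then
$$\ip{Zf}{f}\ge\tfrac12\ip{Zf_1}{f_1}-\ip{Zf_2}{f_2}\ge\tfrac a2\|f_1\|^2-A\|f_2\|^2.$$
So $Z+D\succeq a/2$, and condition (iii) of Theorem \ref{thF} holds. Now apply Lemma \ref{lemper}(d) and Theorem \ref{thFS}.
\end{proof}

We need a standard perturbation estimate, which goes back to \cite{DS52}; see also \cite{DHW14}. Let $|\cdot|$ be the maximum norm on $\R^d$ and $r=\max_{x\in X}|x|$. Expanding $e_{-y}$ in a power series shows that, for any positive measure $\rho$,
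\begin{equation}\label{eqTaylor}
\Big\|\sup_{|y|\le\delta}|\widehat f(\cdot+y)-\widehat f\,|\Big\|_{L^2(\rho)}\le\sum_{\gamma\ne0}\frac{(2\pi\delta)^{|\gamma|}}{\gamma!}\big\|\widehat{x^\gamma f}\big\|_{L^2(\rho)}.
\end{equation}
Here $\gamma$ runs over multi-indices and $|\gamma|$ is its order. Note that $\|x^\gamma f\|\le r^{|\gamma|}\|f\|$.

The next lemma tests a frame on functions of remote digits and uses the integrability of $|\widehat\mu|^2$. This idea comes from the nonexistence proofs in \cite{DLT26,FSW26,FW26}.

\begin{lemma}\label{lemnec}
Let $\nu$ be a frame measure with bounds $a,A$. For every $n$ there is a finite positive measure $\rho_n$ on $\{\xi\in\T^d:m_n(\xi)=0\}$ that satisfies \eqref{eqN} with the same bounds. Moreover, for $\delta>0$ and $\phi\in\HH_n$,
\begin{equation}\label{eqZ}
\int_{\dist(\xi,\mathcal Z)<\delta}|\ip{\phi}{u_\xi}|^2\,d\rho_n\le A(e^{2\pi dr\delta}-1)^2\|\phi\|^2.
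\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_k$ be the image of $|m_k(Q^{-k}t)|^2\,d\nu(t)$ under $t\mapsto\xi=Q^{-k-n}t$. The frame inequality for $U^k(\phi\otimes g)$ reads
\begin{equation}\label{eqnuk}
a\|\phi\|^2\|g\|^2\le\int|\ip{\phi}{u_\xi}|^2|\widehat g(\xi)|^2\,d\nu_k(\xi)\le A\|\phi\|^2\|g\|^2.
\end{equation}
Let $\lambda_k$ be the image of $|\widehat\mu|^2\nu_k$ in $\T^d$. With $g=1$, we see that $\lambda_k$ satisfies \eqref{eqN} for all $\phi\in\HH_n$. Taking $\phi$ supported at one point shows that the masses of the $\lambda_k$ are bounded. Let $\lambda$ be a weak limit point as $k\to\infty$. It satisfies the same inequalities.

The measure $|m_n|^2\lambda_k$ is the image of the fixed finite measure $|\widehat\mu|^2\nu$ under $t\mapsto Q^{-k-n}t\bmod\Z^d$. By dominated convergence it tends to a point mass at $0$. So $\lambda$ is carried by $\{0\}\cup\{m_n=0\}$. Let $\rho_n$ be $\lambda$ with its atom at $0$ removed. Since $u_0=\one$, this does not affect \eqref{eqN} on $\HH_n^0$.

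If $\dist(\xi,\mathcal Z)<\delta$, then $|\widehat\mu(\xi)|\le\sup_{|y|\le\delta}|\widehat\mu(\xi+y)-\widehat\mu(\xi)|$. Apply \eqref{eqTaylor} with $f=1$ and $\rho=|\ip{\phi}{u_\xi}|^2\nu_k$, and use \eqref{eqnuk} with $g=x^\gamma$. This proves \eqref{eqZ} for $\lambda_k$. The domain of integration is open, so the bound passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). Choose $\delta$ so that the constant in \eqref{eqZ} is at most $a/2$. Restrict the measures of Lemma \ref{lemnec} to the compact set $\{\xi\in\T^d:\dist(\xi,\mathcal Z)\ge\delta\}$. They still satisfy \eqref{eqN}, with lower bound $a/2$. Every point of this set has a lift to $\R^d$ at which $\widehat\mu\ne0$. So the set is covered by the images of finitely many closed balls on which $\widehat\mu$ has no zeros. Let $\Sigma$ be their union, and lift the measures by a Borel section.

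(iii)$\Rightarrow$(i). We verify the hypothesis of Lemma \ref{lemcrit}. Let $\theta=\min_\Sigma|\widehat\mu|^2>0$.

\smallskip
\emph{Step 1. Real frequencies.} For $L<n$, restrict $\rho_n$ to the set where $m_L(Q^{n-L}\xi)\ne0$. Let $\nu_{n,L}$ be the image of this restriction under $\xi\mapsto t=Q^n\xi$. We claim that
\begin{align}
\int|\widehat f|^2\,d\nu_{n,L}&\le A\|f\|^2,&&(f\in L^2(\mu)),\label{eq1}\\
\int|\widehat f|^2\,d\nu_{n,L}&=0,&&(f\in\HH_L\otimes1),\label{eq2}\\
\liminf_{n\to\infty}\int|\widehat f|^2\,d\nu_{n,L}&\ge a\theta\|f\|^2,&&(f\in U^L(1^\perp)).\label{eq3}
\end{align}

Since $u_\xi\perp\one$ on the support of $\rho_n$, we have $\int[u_\xi]\,d\rho_n\le AI$ on all of $\HH_n$. Together with $[e_t]\le[u_\xi]\otimes I$, this gives \eqref{eq1}.

Next, $m_n(\xi)=m_L(Q^{n-L}\xi)m_{n-L}(\xi)$. So $m_{n-L}(\xi)=0$ on the set we kept, and there $\widehat\mu(Q^{-L}t)=m_{n-L}(\xi)\widehat\mu(\xi)=0$. By \eqref{eqtensor} this gives \eqref{eq2}.

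Finally, let $\phi=\one\otimes\phi'$ with $\phi'\in\HH_{n-L}^0$. Then $\ip{\phi}{u_\xi}$ vanishes on the set we deleted. By \eqref{eqN} and \eqref{eqtensor}, the integral in \eqref{eq3} is at least $a\theta\|f\|^2$ for $f=\phi\otimes1$. The general case of \eqref{eq3} follows from \eqref{eq1} by approximation.

\smallskip
\emph{Step 2. Interpolation from integer frequencies.} Let $X'$ be the closed $1$-neighborhood of $X$, and let $J$ be the finite set of $j\in\Z^d$ for which $X+j$ meets $X'$. Choose $\eta>0$ with $|J|\sqrt{A\eta}\le\frac12\sqrt{a\theta}$. Choose a smooth function $\chi$ supported in $X'$, with $1_X\le\chi\le1$ and $\int\chi\,d\tilde\mu<q+\eta$. For $x\in X$ put
$$h_j(x)=(\chi-1_X)(x+j),\qquad\psi(x)=\sum_j\chi(x+j)-q.$$
The function $\psi$ is continuous and $\int\psi\,d\mu<\eta$. By Lemma \ref{lemper}(b), $\sum_{j\in J}h_j=\psi$ almost everywhere, so $h_j^2\le\psi$. The averages
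$$U^{*L}\psi(x)=N^{-L}\sum_{b\in B_L}\psi(R^{-L}(x+b))$$
converge uniformly on $X$ to $\int\psi\,d\mu$. Hence there is $L_0$ such that, for $L\ge L_0$ and $f=U^Lg$,
\begin{equation}\label{eqh}
\|h_jf\|^2\le\int(U^{*L}\psi)|g|^2\,d\mu\le\eta\|f\|^2.
\end{equation}

Let $\check\chi(y)=\int\chi(x)e^{-2\pi iy\cdot x}\,dx$, and let $E_t=\sum_j(\chi e_t)(\cdot+j)$. Its Fourier series and Lemma \ref{lemper}(b) give, on $X$,
\begin{equation}\label{eqE}
E_t=\sum_{k\in\Z^d}\check\chi(k-t)e_k=qPe_t+\sum_{j\in J}e_t(j)h_je_t.
\end{equation}
For $f\in K$ it follows that
$$\ip{f}{E_t}=q\widehat f(t)+\sum_{j\in J}\overline{e_t(j)}\,\widehat{h_jf}(t).$$
We use $q\ge1$, \eqref{eq1}, \eqref{eq3}, \eqref{eqh} and the triangle inequality in $L^2(\nu_{n,L})$. For $L\ge L_0$ they give
\begin{equation}\label{eq4}
\liminf_{n\to\infty}\int|\ip{f}{E_t}|^2\,d\nu_{n,L}(t)\ge\frac{a\theta}4\|f\|^2,\qquad(f\in U^L(K\ominus\C1)).
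\end{equation}

\smallskip
\emph{Step 3. The operators $Z$.} Put $\varphi(k)=\sup_{|y|\le1}|\check\chi(k+y)|$ and $\Phi=\sum_{k\in\Z^d}\varphi(k)<\infty$. With $\lfloor t\rfloor$ the coordinatewise integer part, define
$$Z_{n,L}=\sum_{k\in\Z^d}\varphi(k)\int[e_{\lfloor t\rfloor+k}]\,d\nu_{n,L}(t).$$
This is a series of nonnegative multiples of the operators $[e_j]$, $j\in\Z^d$. The Fourier series in \eqref{eqE} and the Cauchy--Schwarz inequality show that
\begin{equation}\label{eq5}
\int|\ip{f}{E_t}|^2\,d\nu_{n,L}(t)\le\Phi\ip{Z_{n,L}f}{f}.
\end{equation}
On the other hand, \eqref{eqTaylor} with $\delta=1$, applied to $e_{-k}f$, gives
$$\ip{Z_{n,L}f}{f}\le\sum_k\varphi(k)\Big(\sum_\gamma\frac{(2\pi)^{|\gamma|}}{\gamma!}\big\|\widehat{x^\gamma e_{-k}f}\big\|_{L^2(\nu_{n,L})}\Big)^2.$$
By \eqref{eq1} we get $Z_{n,L}\in\mathcal C_{A'}$, where $A'=\Phi Ae^{4\pi dr}$.

For $f=1$, \eqref{eq1} and \eqref{eq2} bound the last norm by $\sqrt A\,\dist(x^\gamma e_{-k},\HH_L\otimes1)$. This distance is at most $r^{|\gamma|}$ and tends to $0$ as $L\to\infty$. By dominated convergence, $\sup_n\ip{Z_{n,L}1}{1}\to0$ as $L\to\infty$.

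Let $Z_L\in\mathcal C_{A'}$ be a weak limit point of $Z_{n,L}$ as $n\to\infty$. Then $\ip{Z_L1}{1}\to0$. By \eqref{eq4} and \eqref{eq5}, for $L\ge L_0$ the form of $Z_L$ is bounded below by $a\theta/(4\Phi)$ on $U^L(K\ominus\C1)$. Neither this constant nor $A'$ depends on $L$, so Lemma \ref{lemcrit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Choose $w_\xi\ge0$ so that $G=\sum_{\xi\in\mathcal F_1}w_\xi[u_\xi]\otimes I$ satisfies
$$a(I-\Pi_1)\le G\le A(I-\Pi_1),$$
with $a=A=1$ in case (b). Put $Z=\sum_{n\ge0}U^nGU^{*n}$. Since $\sum_n(\Pi_n-\Pi_{n+1})=I-[1]$, we have
$$a(I-[1])\le Z\le A(I-[1]).$$
For $\xi\in\mathcal F_1$ we have $U^n([u_\xi^{(1)}]\otimes I)U^{*n}=[u_\xi^{(n+1)}]\otimes I$. By Lemma \ref{lemco}, $Z$ is therefore a series of nonnegative multiples of the operators $V_\omega V_\omega^*$.

In case (a), Lemma \ref{lemcone} gives $Z|_K\in\mathcal C_A$, and we apply Lemma \ref{lemcrit} with $L=0$. In case (b), \eqref{eqP} holds on $K$ with $F=[1]$. The vectors $V_\omega1$ are multiples of integer exponentials, so Theorem \ref{thP} and Lemma \ref{lemper}(d) finish the proof.
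\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $\mathcal F'$ be the finite set of all zeros of $m_1$ in $\T$. We first note that
\begin{equation}\label{eqdecay}
\lim_{k\to\infty}m_k(R^i\zeta)=0,\qquad(\zeta\in\mathcal F'\setminus\mathcal F,\ i\ge1).
\end{equation}
Indeed, otherwise $|m_1(R^j\zeta)|\to1$. Since $0\in B$ and $\gcd B=1$, this forces $R^j\zeta\to0$ in $\T$. Multiplication by $R$ is expanding near $0$, so $R^j\zeta=0$ for some $j$, a contradiction.

(b) Take $\rho_{k+1}$ from Lemma \ref{lemnec}. Testing \eqref{eqN} on $u_\zeta$ shows that its atoms have mass at most $A$. For $\psi\in\HH_1^0$ and $\phi=\one\otimes\psi\in\HH_{k+1}^0$, the integral in \eqref{eqN} equals
$$\sum_{\zeta\in\mathcal F'}\rho_{k+1}(\{\zeta\})\,|m_k(R\zeta)|^2\,|\ip{\psi}{u_\zeta}|^2.$$
Let $k\to\infty$ along a subsequence on which the coefficients converge, and use \eqref{eqdecay}. This proves (b). If $s=1$, then $\mathcal F=\mathcal F_1$, so the final assertion of the theorem follows as well.

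(a) We regard matrices on $\HH_s$ as operators on $L^2(\mu)=\HH_s\otimes L^2(\mu)$. Put
$$T=\sum_{n\ge0}U^n\Gamma U^{*n}=\sum_{n\ge0}\sum_{\zeta\in\mathcal F}[u_\zeta^{(s+n)}]\otimes I.$$
We have $\Gamma U^s=0$, so $\Gamma\le\|\Gamma\|(I-\Pi_s)$. Hence $T$ is bounded and $T1=0$. We show that both conditions in (a) are equivalent to the existence of $a_0>0$ with
\begin{equation}\label{eqT}
\ip{Tf}{f}\ge a_0\|f\|^2,\qquad(f\in U^s(1^\perp)).
\end{equation}

If \eqref{eqT} holds, then Lemmas \ref{lemco}, \ref{lemcone} and \ref{lemcrit}, with $Z=T|_K$, give a Fourier frame.

Conversely, suppose that there is a frame with bounds $a,A$, and take $\rho_n$ from Lemma \ref{lemnec}. Its support is covered by the sets $\{\xi:R^{n-j}\xi=\zeta\}$ with $1\le j\le n$ and $\zeta\in\mathcal F'$. The integral of $[u_\xi]$ over such a set has norm at most $A$, and its range lies in $u_\zeta^{(j)}\otimes\HH_{n-j}$. So it is at most $A[u_\zeta^{(j)}]\otimes I$. Apply \eqref{eqN} to $\one\otimes\psi\in\HH_k\otimes\HH_p^0$, with $n=k+p$. The terms with $j\le k$ vanish, and we get
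$$a\|\psi\|^2\le A\sum_{i=1}^p\sum_{\zeta\in\mathcal F'}|m_k(R^i\zeta)|^2\ip{([u_\zeta^{(i)}]\otimes I)\psi}{\psi}.$$
For $\zeta\in\mathcal F$ and $k\ge s$ we have $m_k(R^i\zeta)=m_s(R^i\zeta)$. By \eqref{eqdecay}, the limit of the right side as $k\to\infty$ is at most $A\ip{Tf}{f}$, where $f=U^s(\psi\otimes1)$. By density, \eqref{eqT} holds with $a_0=a/A$.

Next, \eqref{eqLMI} says that $UHU^*\le H+\Gamma$. Iterating gives $U^nHU^{*n}\le H+T$. For $f\in U^s(1^\perp)$ we have $U^{*n}f\to0$ and $\ip{Hf}{f}=\ip{H\one}{\one}\|f\|^2$. So \eqref{eqT} holds with $a_0=-\ip{H\one}{\one}$.

Finally, assume \eqref{eqT}. We obtain $H$ by the storage function argument of control theory \cite{Wil72}. Put
$$W=\Gamma-a_0(I-\Pi_1),\qquad T'=T-a_0(I-[1])=\sum_{i\geq0}U^iWU^{*i}.$$
The form of $T'$ is nonnegative on $U^sL^2(\mu)$. For $n\ge s$ and $y\in L^2(\mu)$ define
$$q_n(y)=\inf\Big\{\sum_{i<n}\ip{WU^{*i}f}{U^{*i}f}:f\in U^sL^2(\mu),\ U^{*n}f=y\Big\}.$$
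The sum equals $\ip{T'f}{f}-\ip{T'y}{y}$. The infimum of $\ip{T'f}{f}$ is the square of a quotient Hilbert seminorm of $y$. It is at most $\|T'\|\|y\|^2$, as we see from $f=U^ny$. Thus $q_n(y)=\ip{H_ny}{y}$ for uniformly bounded self-adjoint operators $H_n$.

For a unitary $O$ on $L^2(\mu)$, replacing $f$ by $(I_{\HH_{n+s}}\otimes O)f$ leaves the sum unchanged and replaces $y$ by $(I_{\HH_s}\otimes O)y$. So $H_n$ commutes with all $I_{\HH_s}\otimes O$, and is therefore a matrix on $\HH_s$. We also have:
\begin{itemize}
\item $H_{n+1}\le H_n$, by replacing $f$ with $Uf$ and using $WU^s=0$;
\item $\ip{H_n\one}{\one}\le0$, by taking $f=1$;
\item $UH_{n+1}U^*\le H_n+W$, since any $f$ admissible for $q_n(y)$ is admissible for $q_{n+1}(U^*y)$.
\end{itemize}
Hence $H=\lim H_n-a_0I$ satisfies $\ip{H\one}{\one}<0$ and $UHU^*\le H+\Gamma$.
\end{proof}

\section{Examples}

\begin{example}
Let $B\subset\Z$ have least element $0$ and be incongruent modulo $R$. Suppose that the zeros of $p(z)=\sum_{b\in B}z^b$ are simple and are all $R$-th roots of unity. A polynomial $\sum_{b\in B}\phi(b)z^b$ that vanishes at these zeros is a constant multiple of $p$, by degree. So the condition of Theorem \ref{thB}(a) holds, and $\mu$ has a Fourier frame.

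For a concrete case, take
$$R=18,\qquad B=\{0,1,3,4,6,7\},\qquad p(z)=(1+z)(1+z^3+z^6).$$
The zeros are $-1$ and the six primitive ninth roots of unity. The measure $\mu$ is singular, because $6<18$, and it has a Fourier frame.

Let $\psi\in\HH_1^0$ be the unit vector of coefficients of $(1-z)(1+z^3+z^6)$. It is orthogonal to $u_\zeta$ for all zeros $\zeta\ne\frac12$ of $m_1$, and $\ip{\psi}{u_{1/2}}=\frac13$. By Theorem \ref{thC}(b), the bounds of any frame measure satisfy
$$a\le\frac{w_{1/2}}9\le\frac A9.$$
So $\mu$ has no tight frame measure. In particular it is not spectral, which answers \cite[Question 2]{DL15} affirmatively with a singular self-similar measure. It also shows that the Parseval constructions of \cite{DR18,CDPW} do not account for all Fourier frames on the line.
\end{example}

\begin{example}
In any dimension, suppose that $B$ tiles the group $\Z^d/R\Z^d$, with tiling complement $B'$. For $\xi\in Q^{-1}\Z^d/\Z^d$ put
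$$w_\xi=\Big|\frac1{|B'|}\sum_{b'\in B'}e^{2\pi ib'\cdot\xi}\Big|^2.$$
Then $w_0=1$. Orthogonality of characters and the tiling property give $\sum_\xi w_\xi[u_\xi]=I$ on $\HH_1$. By Theorem \ref{thB}(b), $L^2(\mu)$ has a Parseval frame of weighted exponentials. No Hadamard triple is needed.
\end{example}

\begin{example}
Let $B=\{0,1,\dots,N-1\}$ and $R\ge N$. The mask $m_1$ has exactly $N-1$ zeros $j/N$, so all of them must have positive weight in Theorem \ref{thC}(b). Hence a frame can exist only if $m_1(R/N)\ne0$, that is, only if $N$ divides $R$. This recovers the main result of \cite{DLT26} and the integer-base cases of \cite{FSW26,FW26}.

Now let $B=\{0,1,3,4\}$, so that $p(z)=(1+z)(1+z^3)$. The coefficient vector of $(1-z)(1+z^3)$ lies in $\HH_1^0$ and is orthogonal to $u_\zeta$ for every zero $\zeta$ of $m_1$. So there is no Fourier frame for any $R\ge5$, although all zeros of $p$ are roots of unity.

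In these cases the co-isometry of Lemma \ref{lemco} satisfies Assumptions \ref{as}, but by Lemma \ref{lemper}(d) its iterates $V_\omega1$ carry no frame. Thus the conditions in Theorem \ref{thF} can fail, and the hypothesis of Theorem \ref{thP} cannot simply be omitted.
\end{example}

\end{document}
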